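# The Resolution Limit of Joint Sparse Frequency Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable recovery of $K$ frequencies from $N$ uniform samples requires, in the worst case, a separation of $2/N$. Simulations have long suggested that multiple measurement vectors (MMVs) relax this condition when the source signals are in general position. In this paper we determine by how much. With $L$ measurement vectors and random phases, the resolution limit is exactly $(1+\frac1{2L})/N$. Above this limit, a polynomial-time subspace method recovers any separated frequency set with noise amplification $\exp\big(O(1+\sqrt{\log K/L})\big)$, and this order is optimal at every such separation below $2/N$. Below the limit, every estimator fails under exponentially small Gaussian noise. We also show that order $\log K$ measurement vectors are necessary and sufficient for atomic norm minimization to work below $2/N$. With that many, it succeeds for all frequency sets above $1.5/N$ and for equispaced frequencies above $1/N$.

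## I. Introduction

Consider $L$ sinusoidal signals that share $K$ frequencies, each sampled at $N$ consecutive points. The samples form the $N\times L$ matrix

$$Y=Y^o+E,\qquad Y^o=\sum_{k=1}^K c_k\,a(f_k)\,\phi_k. \tag{1}$$

Here $a(f)=[1,e^{i2\pi f},\dots,e^{i2\pi(N-1)f}]^T$, the frequencies $f_k$ lie on the circle $\mathbb T=[0,1)$, the magnitudes $c_k$ are positive, the phases $\phi_k\in\mathbb C^{1\times L}$ are unit vectors, and $E$ is noise. Joint sparse frequency recovery asks for $\mathcal T=\{f_1,\dots,f_K\}$ given $Y$. In array processing, this is direction finding with $N$ sensors and $L$ snapshots. The difficulty is governed by the minimum wrap-around separation $\Delta_{\mathcal T}$.

The worst case is well understood. Following Donoho [6], Moitra [7] showed that stable recovery from one measurement vector has a phase transition at separation $2/N$. Convex optimization is known to succeed at about $4/N$ [2], a bound later lowered to about $2.52/N$ [3]. MMVs cannot improve the worst case, because all columns of $Y^o$ may be proportional.

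Typical signals behave differently. Yang and Xie [1] and Li and Chi [4] introduced the MMV atomic norm. The simulations in [1] show that the required separation decreases as $L$ grows, and its authors posed an average case analysis as an open problem. Yang, Tang, Eldar and Xie [5] then proved that MMVs reduce the number of samples, but they kept the separation $4/N$. When $L\ge K$ and the source covariance is well conditioned, subspace methods are stable down to $1/N$ (see [9]). To the best of our knowledge, the average case resolution limit has not been determined for any fixed $L$, including $L=1$.

In this paper we show that the limit is $(1+\frac1{2L})/N$ for every $L$. Thus one snapshot resolves $1.5/N$, two resolve $1.25/N$, and five resolve $1.1/N$. We also determine the noise amplification between this limit and $2/N$, up to constants in the exponent. Finally, we prove that MMVs relax the separation condition of the atomic norm method itself, and we find the order of the number of snapshots this requires.

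Our notation is as follows. For $f\in\mathbb T$, $|f|$ is the wrap-around distance to $0$. The vector $a_n(f)$ is the length-$n$ version of $a(f)$, and $A_n=[a_n(f_1),\dots,a_n(f_K)]$. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\sigma_j$ for the $j$th largest singular value, and $e_j$ for a standard basis vector. The positive constants $c$ and $C$ may change from line to line. They depend only on the parameters named in the theorem being proved.

Section II states the main results. Section III relates them to prior art. Section IV contains the proofs, and Section V concludes the paper.

## II. Main Results

### A. Preliminary: Random Phases and Stability

The frequencies and magnitudes are deterministic. For $\tau\in(0,1]$, we call the phases *$\tau$-random* if

$$\phi_k=\frac{\mu_k+\tau g_k}{\|\mu_k+\tau g_k\|},\qquad \|\mu_k\|\le 1, \tag{2}$$

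where the $\mu_k$ are arbitrary fixed vectors and the $g_k$ are independent $\mathcal{CN}(0,I/L)$. The case $\mu_k=0$, $\tau=1$ gives independent *uniform* phases, the model of [5]. A small $\tau$ allows nearly coherent sources.

An estimator maps $Y$ to a set $\widehat{\mathcal T}$ of $K$ frequencies. Its error $d(\widehat{\mathcal T},\mathcal T)$ is the largest distance between matched frequencies, under the best matching.

**Definition 1.** Let $\kappa\ge1$ and $c_{\min}=\min_k c_k$. An estimator is *$\kappa$-stable* at the signal in (1) if, for every $E$ with $\epsilon:=\|E\|_F/\sqrt N\le c_{\min}/\kappa$,

$$d(\widehat{\mathcal T},\mathcal T)\le\frac{\kappa}{N}\cdot\frac{\epsilon}{c_{\min}}.$$

In particular, a stable estimator is exact on noiseless data.

### B. The Resolution Limit

The limit is attained by MUSIC [11] with forward-backward smoothing [10], provided that the aperture is split in the right proportion. Given $1+\frac1{2L}<\gamma\le2$, let $r$ be the smallest positive integer with $1+1/r<\gamma$, so that $2\le r\le 2L$. Set

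$$\alpha=\frac{\gamma-1-1/r}{6},\quad P=\frac N\gamma,\quad n_1=\lceil(1+2\alpha)P\rceil,\quad n_2=N+1-n_1. \tag{3}$$

Index the rows of $Y=[y_{jt}]$ from $0$. The estimator has three steps.

1. For each column $t$, form the $n_1\times n_2$ Hankel matrices $H_t=[y_{j+l,t}]$ and $\widetilde H_t=[\overline{y_{N-1-j-l,t}}]$. Let $\mathcal H(Y)=2^{-1/2}[H_1,\dots,H_L,\widetilde H_1,\dots,\widetilde H_L]$.
2. Let $\widehat{\mathcal P}$ project onto the $K$ leading left singular vectors of $\mathcal H(Y)$. Put $\hat\rho(f)=\|(I-\widehat{\mathcal P})a_{n_1}(f)\|/\sqrt{n_1}$.
3. Repeat $K$ times: output a minimizer of $\hat\rho$ on the remaining part of $\mathbb T$, and delete the open arc of radius $1/(2N)$ around it.

This requires one singular value decomposition and the critical points of the trigonometric polynomial $\hat\rho^2$.

**Theorem 1.** *Let $1+\frac1{2L}<\gamma\le2$. There is a constant $C$, depending only on $\gamma$, with the following property. Suppose that $\Delta_{\mathcal T}\ge\gamma/N$ and that the phases are $\tau$-random. For $\delta\in(0,1)$, put*

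$$\Lambda=1+\log\frac1\tau+\sqrt{\frac{\log(K/\delta)}{L}}.$$

*If $N\ge C\Lambda$, then the estimator above is $e^{C\Lambda}$-stable with probability at least $1-\delta$.*

For fixed $L$, $\tau$ and $\delta$, the factor $e^{C\Lambda}$ grows more slowly than any power of $K$. It does not depend on $N$ or on the dynamic range of the magnitudes.

The next theorem shows that the constant $1+\frac1{2L}$ cannot be lowered.

**Theorem 2.** *Let $\gamma<1+\frac1{2L}$. There are constants $c,C$, depending only on $\gamma$ and $L$, with the following property. Let $C\le K\le N/2$, let the phases be uniform, and let $E$ be independent of them with i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries, where $\sigma\ge\sqrt N e^{-cK}$. For every estimator there exist $K$ frequencies with $\Delta_{\mathcal T}\ge\gamma/N$ and magnitudes in $[1,2]$ such that*

$$\mathbb P\left(d(\widehat{\mathcal T},\mathcal T)\le \frac{K^{-11}}{N}\right)\le\frac1K.$$

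Hence, once $K$ exceeds a constant multiple of $\log N$, exponentially small noise causes a polynomially large error.

The growth rate in Theorem 1 is also optimal, in both $K$ and $L$.

**Theorem 3.** *Let $\gamma<2$ and $K\le N/2$, and let the phases be uniform. Suppose that an estimator is $\kappa$-stable with probability at least $1/2$, for every set of $K$ frequencies with $\Delta_{\mathcal T}\ge\gamma/N$ and all magnitudes in $[1,2]$. Then*

$$\kappa\ge c\exp\left(c\sqrt{\frac{\log K}{L}}\right),$$

*where $c$ depends only on $\gamma$.*

### C. Frequency Recovery via Atomic Norm Minimization

The MMV atomic norm is

$$\|Y\|_{\mathcal A}=\inf\Big\{\sum_j\|s_j\|:\ Y=\sum_j a(\tilde f_j)s_j,\ \tilde f_j\in\mathbb T\Big\}.$$

It can be computed by semidefinite programming [1], [4]. We say that atomic norm minimization (ANM) *succeeds* if (1) is the unique decomposition of $Y^o$ attaining $\|Y^o\|_{\mathcal A}$.

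**Theorem 4.** *Let $K\ge2$ and assume one of the following:*

- *(a) $\gamma>3/2$ and $\Delta_{\mathcal T}\ge\gamma/N$;*
- *(b) $\gamma>1$ and $\mathcal T$ is contained in a set of $P\le N/\gamma$ equispaced points of $\mathbb T$.*

*There are constants $c,C$, depending only on $\gamma$, such that ANM succeeds whenever $N\ge C$ and $\max_{k\ne l}|\phi_k\phi_l^H|\le c$. For uniform phases, the last condition holds with probability at least $1-\delta$ if $L\ge C\log(K/\delta)$.*

**Theorem 5.** *Let $\gamma<2$ and $\mathcal T=\{0,\Delta,\dots,(K-1)\Delta\}$, where $0<\Delta\le\min(\gamma/N,1/K)$. Let the phases be uniform. There is a constant $c$, depending only on $\gamma$, such that ANM fails with probability at least $1-e^{-c\sqrt K}$ if $L\le c\log K$.*

### D. Discussions

For uniform phases and separation $\gamma/N$, the best achievable noise amplification falls into three regimes.

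| Separation | Noise amplification | Source |
|---|---|---|
| $\gamma>2$ | bounded | known regime [7], [16]; see the end of Section IV-B |
| $1+\frac1{2L}<\gamma<2$ | $\exp\big(\Theta(\sqrt{\log K/L})\big)$, up to constant factors | Theorems 1 and 3 |
| $\gamma<1+\frac1{2L}$ | at least $e^{cK}/\sqrt N$ | Theorem 2 |

A fixed number of snapshots therefore already lowers the resolution limit. Order $\log K$ snapshots are necessary and sufficient for bounded noise amplification at any fixed $\gamma\in(1,2)$.

The same order governs ANM. For equispaced frequencies, one of the two settings simulated in [1, Fig. 1], Theorems 4 and 5 show that ANM fails at every $\gamma<2$ when $L\ll\log K$ and succeeds at every $\gamma>1$ when $L\gg\log K$. They also show that, for fixed $L$ and large $K$, ANM does not attain the resolution limit.

Our results concern full data, and the critical value $\gamma=1+\frac1{2L}$ is not covered. The constants are not optimized and deteriorate near the thresholds. We do not claim that $3/2$ in Theorem 4(a) is sharp.

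## III. Connections to Prior Art

### A. Identifiability and Subspace Methods

The ratio $(2L+1)/(2L)$ is familiar from parameter counting [5]. It appears in the almost sure uniqueness condition $K<2LN/(2L+1)$ of Wax and Ziskind [8]. That condition concerns noiseless data and the total number of sources. Theorems 1 and 2 show that the same ratio controls the local spacing under noise, even when $K\ll N$.

The estimator in Theorem 1 is classical, and our contribution is its analysis. Rank conditions for spatial smoothing are given in [10], [12]. Perturbation bounds in terms of the conditioning of the signal matrix are given in [9], [13], [16]; see [14], [15] for recent related work. The last step of our proof follows the perturbation approach of [16]. The new ingredient is a lower bound on that conditioning at the critical aperture.

### B. Vectorial Ingham Inequalities

Barhoumi, Komornik and Mehrenberger [17] showed that attaching vectors in dimension $d$ to exponentials can shorten the observation interval by a factor of at most $d$. They attain this factor by assigning orthonormal vectors to the classes of a partition. Proposition 1 below shows that random vectors attain it too, with a subpolynomial loss in the constant. We use their assignment as a reference configuration.

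### C. Atomic Norm Methods

The use of dual polynomials, and of a kernel derivative to enforce stationarity, comes from [2] and its MMV version [1]. Average case analysis of joint sparse convex recovery on a grid appears in [19]. Worst case failure for $L=1$ near $2/N$ was shown in [18]. Our certificate is built from an interpolating partition of unity (Lemma 3), which lets different sources use nearly orthogonal directions.

## IV. Proofs

### A. Auxiliary Results

**Lemma 1 (Montgomery and Vaughan [20]).** *If $\Delta_{\mathcal T}\ge1/P$, then*

$$(n-P)\|x\|^2\le\|A_nx\|^2\le(n+P)\|x\|^2.$$

*If real numbers $t_j$ are separated by at least $1$ and $I$ is an interval, then $\int_I|\sum_jx_je^{i2\pi t_j\xi}|^2d\xi\le(|I|+1)\|x\|^2$.*

**Lemma 2.** *Let $D_q(f)=q^{-1}\sum_{l=0}^{q-1}e^{i2\pi lf}$ with $q\ge2$. Then $|D_q(f)|\le1/(2q|f|)$, and*

$$1-|D_q(f)|^2\ge\tfrac14\min(1,q|f|)^2,\qquad |1-D_q(f)|\ge\tfrac12\min(1,q|f|).$$

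*Proof.* The first bound follows from $|\sin\pi f|\ge2|f|$. It implies the other two when $q|f|\ge1$.

If $q|f|\le1/2$, then
$$1-|D_q(f)|^2=\frac2{q^2}\sum_{l,l'}\sin^2\pi(l-l')f\ge\frac43(q^2-1)|f|^2\ge q^2|f|^2.$$
Since $|D_q|$ decreases on $[0,1/q]$, the second bound follows.

If $q|f|<1$, then $D_q(f)$ is a positive multiple of $e^{\pm i\pi(q-1)|f|}$. Hence $|1-D_q(f)|\ge\min(1,2(q-1)|f|)$. ∎

We use the centered phases and their real forms,

$$\psi_k=e^{i\pi(N-1)f_k}\phi_k,\qquad w_k=[\operatorname{Re}\psi_k,\ \operatorname{Im}\psi_k]^T\in\mathbb R^{2L}.$$

If the $\phi_k$ are uniform or $\tau$-random, then so are the $\psi_k$.

### B. Proof of Theorem 1

Let $B_n$ be the $2Ln\times K$ matrix with columns $w_k\otimes a_n(f_k)$. The core of the proof is the following inequality.

**Proposition 1.** *Under the assumptions of Theorem 1, $\sigma_K(B_{n_2})\ge\sqrt N e^{-C\Lambda}$ with probability at least $1-\delta$.*

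We bound Gram determinants on short windows, convert these bounds into local coefficient bounds, and then join the windows.

Fix an integer $R\ge4/\alpha$, depending only on $\gamma$, such that

$$24R(18R)^3\le2^{\alpha R/2}. \tag{4}$$

Let $s$ be the smallest integer satisfying

$$s\ge3R\log\frac{1458\,r}{\alpha\tau^2},\qquad s\ge\sqrt{\frac{8r\log(K/\delta)}{L}}. \tag{5}$$

Then $s\le C\Lambda$. Put

$$m=Rs,\qquad n_0=\lceil(1/r+\alpha)P\rceil,\qquad h=\lfloor\alpha P\rfloor.$$

Since $N\ge C\Lambda$, we may assume that $P\ge4m$ and $h\ge2$. It follows that $h\ge\alpha P/2$, $h+1\le P$, $h\le n_0$ and $n_0+2h\le n_2$.

The *window* of $k$ is $I_k=\{l:|f_l-f_k|\le m/P\}$. It has at most $3m$ elements, and its frequencies lie in an arc of length at most $1/2$.

We will repeatedly filter the samples. The vector $B_nx$ lists the samples $X(j)=\sum_kx_ke^{i2\pi jf_k}w_k$ for $0\le j<n$. For $g(f)=\sum_{l=0}^hg_le^{i2\pi lf}$, let $g\cdot x$ have entries $g(f_k)x_k$. Its samples are $\sum_lg_lX(j+l)$. Therefore

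$$\|B_n(g\cdot x)\|\le\Big(\sum_l|g_l|\Big)\|B_{n+h}x\|. \tag{6}$$

**Step 1: Determinants.** Fix a window $I$. For real vectors $v=(v_k)_{k\in I}$ of a common dimension, let $\Gamma(v)$ be the Gram matrix of the vectors $v_k\otimes a_{n_0}(f_k)/\sqrt{n_0}$. We claim that

$$\mathbb P\big(\det\Gamma(w)<e^{-2s^2}\big)\le\delta/K. \tag{7}$$

First let $z_k\in\mathbb R^r$ be independent Gaussian vectors with identity covariance and arbitrary means. With the other vectors fixed, the base-times-height formula gives $\det\Gamma(z)=z_k^TMz_k$ for a real positive semidefinite matrix $M$.

For a unit vector $e$ with $e^TMe>0$, let $u=Me/\|Me\|$. The Cauchy–Schwarz inequality gives

$$z_k^TMz_k\ge\frac{(z_k^TMe)^2}{e^TMe}\ge(e^TMe)(z_k^Tu)^2.$$

The density of $z_k^Tu$ is at most $(2\pi)^{-1/2}$, so $\mathbb E|z_k^Tu|^{-1/2}\le1+4/\sqrt{2\pi}<3$. Hence

$$\mathbb E\,(z_k^TMz_k)^{-1/4}\le3\,(e^TMe)^{-1/4}.$$

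This also holds when $e^TMe=0$, since the right side is then infinite.

We may thus replace the $z_k$ one at a time by prescribed unit vectors, at the cost of a factor $3$ each. Assign $e_1,\dots,e_r$ cyclically along the arc. After a permutation, the resulting Gram matrix is block diagonal, and the frequencies within each block are separated by at least $r/P$. By Lemma 1 its eigenvalues are at least $1-P/(rn_0)\ge\alpha$. Therefore

$$\mathbb E\,(\det\Gamma(z))^{-1/4}\le(81/\alpha)^{|I|/4}. \tag{8}$$

By (2), $w_k=v_k/\|v_k\|$, where the $v_k\in\mathbb R^{2L}$ are independent Gaussian vectors with covariance $\tau^2I/(2L)$ and means of norm at most $1$. Take $b=\lfloor2L/r\rfloor\ge L/r$ disjoint groups of $r$ coordinates. After scaling by $\sqrt{2L}/\tau$, they give independent families $z^{(1)},\dots,z^{(b)}$ to which (8) applies. The matrix $\Gamma$ is a sum of positive semidefinite contributions from the coordinates, so

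$$\Gamma(v)\succeq\frac{\tau^2}{2r}\cdot\frac1b\sum_{\nu=1}^b\Gamma(z^{(\nu)}).$$

Concavity of $\log\det$ and independence now give

$$\mathbb E\,(\det\Gamma(v))^{-b/4}\le\Big(\frac{162\,r}{\alpha\tau^2}\Big)^{b|I|/4}.$$

The bound $\mathbb E(\chi^2_{2L})^L\le(4L)^L$ shows that $(\mathbb E\|v_k\|^{2L})^{1/(2L)}\le1+\sqrt2$. Hence $\mathbb E\|v_k\|^{b/2}\le9^{b/4}$. Since $\det\Gamma(v)=\det\Gamma(w)\prod_k\|v_k\|^2$, the Cauchy–Schwarz inequality yields

$$\mathbb E\,(\det\Gamma(w))^{-b/8}\le\Big(\frac{1458\,r}{\alpha\tau^2}\Big)^{3mb/8}\le e^{bs^2/8},$$

where the last step uses (5). By Markov's inequality, the probability in (7) is at most $e^{-bs^2/8}\le\delta/K$.

From now on we assume that $\det\Gamma(w)\ge e^{-2s^2}$ on all $K$ windows. This event has probability at least $1-\delta$, and the rest of the argument is deterministic.

**Step 2: Coefficients within a window.** We show that every $x$ supported in a window $I$ satisfies

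$$\|x\|_\infty\le(18R)^{3s}\,\omega,\qquad \omega:=\|B_{n_0+h}x\|/\sqrt{n_0}. \tag{9}$$

The columns of $B_{n_0}/\sqrt{n_0}$ indexed by $I$ have unit norm. As long as one of them is at distance less than $e^{-s}$ from the span of the other remaining columns, remove it. Each removal multiplies the Gram determinant by more than $e^{2s}$. This determinant never exceeds $1$, so the set $I'$ of removed indices has at most $s$ elements. When the process stops,

$$\|x'\|_\infty\le e^s\|B_{n_0}x'\|/\sqrt{n_0}\quad\text{for all $x'$ supported in } I\setminus I'. \tag{10}$$

We cancel the removed frequencies with short filters. Let $q=\lfloor P/(4m)\rfloor\ge P/(8m)$. For $k\in I$, define

$$g^{(k)}(f)=\prod_{l\in I'\setminus\{k\}}\frac{e^{i2\pi qf}-e^{i2\pi qf_l}}2.$$

Its degree is at most $sq\le P/(4R)\le h$, and the absolute values of its coefficients sum to at most $1$.

For $l\in I$ we have $q|f_k-f_l|\le1/2$. The corresponding factor therefore has modulus at least $2q|f_k-f_l|$ at $f_k$. The $j$th nearest frequency to $f_k$ is at distance at least $j/(2P)$, so

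$$|g^{(k)}(f_k)|\ge\prod_{j=1}^s\frac j{8m}\ge(8eR)^{-s}.$$

If $k\notin I'$, then $g^{(k)}\cdot x$ is supported in $I\setminus I'$. By (6) and (10), $|x_k|\le(8e^2R)^s\omega$.

If $k\in I'$, then (6) and the triangle inequality give

$$|g^{(k)}(f_k)x_k|\le\omega+\sum_{l\in I\setminus I'}|x_l|\le4m(8e^2R)^s\omega.$$

Since $4m\le(4R)^s$ and $256e^3<18^3$, both cases imply (9).

**Step 3: Joining the windows.** Let $p=\lfloor\alpha m/2\rfloor\ge2$ and $g=(D_{\lceil P/m\rceil})^p$. This polynomial has degree at most $pP/m\le h$. Its coefficients are nonnegative, sum to $1$, and are at most $m/P$. Thus $g(0)=1$ and $\sum_lg_l^2\le m/P$. By Lemma 2,

$$\sum_{l\notin I_k}|g(f_l-f_k)|\le2\sum_{j\ge0}\Big(\frac m{2(m+j)}\Big)^p\le4m2^{-p}. \tag{11}$$

Given any $x\in\mathbb C^K$, let $x^{(k)}$ have entries $g(f_l-f_k)x_l$. Apply (9) to the restriction of $x^{(k)}$ to $I_k$. The columns of $B_{n_0+h}$ have norm at most $\sqrt{2n_0}$, so

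$$|x_k|\le(18R)^{3s}\Big[\frac{\|B_{n_0+h}x^{(k)}\|}{\sqrt{n_0}}+\sqrt2\sum_{l\notin I_k}|g(f_l-f_k)|\,|x_l|\Big]. \tag{12}$$

Take the Euclidean norm over $k$. The second term involves a symmetric nonnegative matrix whose row sums are bounded by (11). By (4), its contribution is at most

$$6m(18R)^{3s}2^{-p}\|x\|\le\tfrac12\big(24R(18R)^32^{-\alpha R/2}\big)^s\|x\|\le\tfrac12\|x\|.$$

For the first term, we apply the upper bound of Lemma 1 to $A_{h+1}^H$:

$$\begin{aligned}\sum_k\|B_{n_0+h}x^{(k)}\|^2&=\sum_{j=0}^{n_0+h-1}\sum_k\Big\|\sum_lg_le^{-i2\pi lf_k}X(j+l)\Big\|^2\\&\le(h+1+P)\Big(\sum_lg_l^2\Big)\|B_{n_0+2h}x\|^2\le2m\|B_{n_2}x\|^2.\end{aligned}$$

Consequently $\|x\|\le2(18R)^{3s}\sqrt{2m/n_0}\,\|B_{n_2}x\|$. Since $s\le C\Lambda$ and $n_0\ge cN$, Proposition 1 follows.

**Step 4: The estimator.** Direct substitution gives

$$\mathcal H(Y^o)=\sum_kc_ke^{-i\pi(N-1)f_k}\,a_{n_1}(f_k)\Big(\tfrac1{\sqrt2}[\psi_k,\overline{\psi_k}]\otimes a_{n_2}^T(f_k)\Big).$$

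We have $2^{-1/2}[\psi_k,\overline{\psi_k}]=w_k^TU$ for a fixed unitary matrix $U$. By Lemma 1 and Proposition 1, $\mathcal H(Y^o)$ has the same range as $A_{n_1}$, and

$$\sigma_K(\mathcal H(Y^o))\ge c_{\min}\,\sigma_K(A_{n_1})\,\sigma_K(B_{n_2})\ge c_{\min}N/\kappa_0,\qquad\kappa_0=e^{C\Lambda}.$$

Also $\|\mathcal H(E)\|\le\sqrt N\|E\|_F=N\epsilon$. Hence

$$\|(I-\widehat{\mathcal P})\mathcal H(Y^o)\|\le\sigma_{K+1}(\mathcal H(Y))+N\epsilon\le2N\epsilon.$$

Let $\mathcal P$ project onto the range of $A_{n_1}$. The two projectors have equal rank, so

$$\|\widehat{\mathcal P}-\mathcal P\|=\|(I-\widehat{\mathcal P})\mathcal P\|\le\vartheta:=2\kappa_0\epsilon/c_{\min}.$$

Thus $|\hat\rho-\rho|\le\vartheta$ everywhere, where $\rho(f)=\|(I-\mathcal P)a_{n_1}(f)\|/\sqrt{n_1}$.

To bound $\rho$ from below, we use the averaging device of Haraux [21]. Let $z=a_{n_1}(f)-A_{n_1}x$. The filter $u\mapsto1-D_h(u-f)$ annihilates $a_{n_1}(f)$, and its coefficients have absolute sum at most $2$. Since $n_1-h+1\ge(1+\alpha)P$, Lemmas 1 and 2 give

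$$\tfrac12\sqrt{\alpha P}\,\min\big(1,h\operatorname{dist}(f,\mathcal T)\big)\|x\|\le2\|z\|.$$

On the other hand, $\sqrt{n_1}\le\|z\|+\sqrt{2n_1}\|x\|$. These two inequalities imply, for a constant $c_0$ depending only on $\gamma$, that

$$\rho(f)\ge c_0\min\big(1,N\operatorname{dist}(f,\mathcal T)\big). \tag{13}$$

Take $\kappa=20\kappa_0/c_0$ and $\epsilon\le c_{\min}/\kappa$, so that $2\vartheta/c_0\le1/5$. Suppose that fewer than $K$ points have been output, and that they lie within $2\vartheta/(c_0N)$ of distinct true frequencies. No unmatched true frequency has been deleted, so the next output $\hat f$ satisfies $\hat\rho(\hat f)\le\vartheta$. By (13), $\hat f$ is within $2\vartheta/(c_0N)$ of a true frequency. That frequency is unmatched, since otherwise $\hat f$ would have been deleted.

By induction, $d(\widehat{\mathcal T},\mathcal T)\le\kappa\epsilon/(Nc_{\min})$. ∎

If $\gamma>2$, one may instead take $n_1,n_2\approx N/2$. Lemma 1, applied to each coordinate of the $w_k$, then bounds $\sigma_K(B_{n_2})$ for all phases. Step 4 gives a bounded $\kappa$.

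### C. Proof of Theorem 2

In this subsection and the next, put $t_k=Nf_k$, $s_k=c_k\psi_k$, and

$$\tilde a(t)=N^{-1/2}\big[e^{i2\pi tx_j}\big]_{j=0}^{N-1},\qquad x_j=\frac{j-(N-1)/2}N\in\big[-\tfrac12,\tfrac12\big].$$

The parameter is $\theta=(t_1,\dots,t_K,s_1,\dots,s_K)\in\mathbb R^D$, where $D=(2L+1)K$. We regard

$$y(\theta):=Y^o/\sqrt N=\sum_k\tilde a(t_k)s_k$$

as a vector in $\mathbb R^{2NL}$, and write $dy$ for its Jacobian.

We first show that $dy$ is nearly singular everywhere. We then construct a flow that moves a frequency while hardly changing either the data or the prior.

Choose $\gamma'<1+\frac1{2L}$ and $\zeta\in(0,1/4]$ with $\gamma'-2\zeta>\max(\gamma,1)$. Let

$$\Theta=\{\theta:\ |t_k-\gamma'k|\le\zeta,\ 1\le\|s_k\|\le2\ \text{ for all }k\}.$$

Since $K\le N/2$, all these frequency sets have separation at least $(\gamma'-2\zeta)/N$.

Define a prior density $\varpi$ supported in $\Theta$ as follows. The offsets $t_k-\gamma'k$ have a fixed smooth density, the $s_k$ have a fixed smooth rotation-invariant density, and all are independent. Given the frequencies and magnitudes, the phases are then uniform. Moreover, $\|\partial_j\varpi\|_{L^1}\le C$ for every coordinate $j$. It suffices to bound the success probability averaged over $\varpi$.

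**Step 1: The Jacobian is nearly singular.** We use a quantitative time-bandwidth dimension count, in the spirit of [22]. Fix $\beta>0$ such that, with $\lambda=1+2\beta$,

$$2L\lambda(\gamma'+2\beta)<2L+1. \tag{14}$$

Let $p=\lfloor\beta^2K\rfloor$. Let $\chi$ be the indicator of $[-\frac{1+\beta}2,\frac{1+\beta}2]$ convolved $p$ times with the uniform density on $[-\frac\beta{2p},\frac\beta{2p}]$. Then $\chi=1$ on $[-\frac12,\frac12]$, and $\chi$ is supported in $[-\frac\lambda2,\frac\lambda2]$. For $|\operatorname{Im}u|\le1$,

$$|\hat\chi(u)|\le\frac{e^{\pi\lambda}}{\pi|u|}\Big(\frac p{\pi\beta|u|}\Big)^p.$$

Expanding $\chi(x)e^{i2\pi tx}$ in a Fourier series of period $\lambda$ gives, for complex $t$,

$$\tilde a(t)=\frac1\lambda\sum_{n\in\mathbb Z}\hat\chi(n/\lambda-t)\,\tilde a(n/\lambda).$$

Keep the terms with $-\beta K-2\le n/\lambda\le(\gamma'+\beta)K+2$. For $t$ within distance $1$ of $[0,\gamma'K+1]$, the other terms have total norm at most $C\pi^{-p}$.

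By Cauchy's estimate, all $\tilde a(t_k)$ and $\tilde a'(t_k)$ therefore lie within $C\pi^{-p}$ of one complex subspace of dimension at most $\lambda(\gamma'+2\beta)K+C$. By (14), for $K\ge C$ and $\theta\in\Theta$, the matrix $dy(\theta)$ is within $CK\pi^{-p}$ of a real matrix of rank less than $D$.

Let $F(\theta)$ be obtained from $y(\theta)$ by replacing each $\tilde a(t_k)$ with its Taylor polynomial of degree $K$ at $\gamma'k$. Put $J=dF$. Since $\|\tilde a^{(j)}\|\le\pi^j$, the Taylor errors are superexponentially small. Hence there is a constant $c_0>0$ such that, with $\eta=e^{-c_0K}$,

$$\|F-y\|\le\eta,\qquad\|J-dy\|\le\eta,\qquad\sigma_D(J)\le\eta\quad\text{on }\Theta. \tag{15}$$

**Step 2: A flow that hardly changes the data.** On $\mathbb R^D$ define

$$\Pi(\theta)=\big(I+\eta^{-2}J^TJ\big)^{-1}.$$

This matrix is smooth and satisfies $0\prec\Pi\preceq I$ and $\|J\Pi\|\le\eta$.

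For $\theta\in\Theta$, let $v=(v_t,v_s)$ be a unit right singular vector belonging to $\sigma_D(J)$. Then $\Pi\succeq vv^T/2$. The separation exceeds $1/N$ by a fixed factor, so Lemma 1 gives

$$2\eta\ge\|dy\,v\|\ge c\|v_s\|-2\pi K\|v_t\|_\infty.$$

Thus $\|v_t\|_\infty\ge c/K$, and

$$\max_{1\le k\le K}\Pi_{kk}(\theta)\ge a_0:=c/K^2\quad\text{on }\Theta. \tag{16}$$

In each variable, every entry of $\Pi$ is a ratio of polynomials of degree at most $2KD$, and it is bounded by $1$. On a coordinate line it is either constant or takes each value at most $2KD$ times. Its total variation on that line is therefore at most $4KD$. The maximum of $\varpi$ on such a line is at most the variation of $\varpi$ there, so

$$\int\varpi\,|\partial_j\Pi_{jk}|\le4KD\,\|\partial_j\varpi\|_{L^1}.$$

Fix $k\le K$, and let $\Phi_u$ be the flow of the bounded smooth field $Z=\Pi e_k$. The last bound gives $\|\operatorname{div}(\varpi Z)\|_{L^1}\le CK^3$. For smooth $G$, integration by parts gives

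$$\frac d{du}\int(G\circ\Phi_u)\,\varpi=-\int(G\circ\Phi_u)\operatorname{div}(\varpi Z).$$

By approximation, every measurable $G$ with $0\le G\le1$ therefore satisfies

$$\int G\varpi\le\int(G\circ\Phi_u)\,\varpi+CK^3u\qquad(u\ge0). \tag{17}$$

Along the flow, $F$ moves with speed at most $\eta$. If $0\le u\le1$ and both $\theta$ and $\Phi_u\theta$ lie in $\Theta$, then (15) gives $\|y(\Phi_u\theta)-y(\theta)\|\le3\eta$. When $\sigma\ge\sqrt Ne^{-c_0K/2}$, the two Gaussian laws of $Y$ are thus at total variation distance at most

$$3\sqrt N\eta/\sigma\le3e^{-c_0K/2}. \tag{18}$$

**Step 3: Failure of every estimator.** Let $\hat t_k/N$ be the output frequency nearest to $\gamma'k/N$. Put

$$G_k(\theta)=\mathbf 1\{\theta\in\Theta,\ \Pi_{kk}(\theta)\ge a_0\}\;\mathbb P_\theta\big(|\hat t_k-t_k|\le K^{-11}\big).$$

By (16), the average success probability is at most $\sum_k\int G_k\varpi$.

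Along the flow of $\Pi e_k$, the coordinate $t_k$ increases with speed $\Pi_{kk}$. For any fixed value of $\hat t_k$, the times at which both $\Pi_{kk}\ge a_0$ and $|t_k-\hat t_k|\le K^{-11}$ therefore have measure at most $2K^{-11}/a_0$.

Average (17) over $u\in[0,K^{-6}]$, and use (18) to replace $\mathbb P_{\Phi_u\theta}$ by $\mathbb P_\theta$. This yields

$$\int G_k\varpi\le\frac{2K^{-11}}{a_0K^{-6}}+3e^{-c_0K/2}+CK^{-3}\le CK^{-3}.$$

The sum over $k$ is at most $1/K$ for $K\ge C$. ∎

### D. Proof of Theorem 3

Fix $\gamma'$ with $\max(\gamma,1)<\gamma'<2$, and let $p=\lfloor\sqrt{\log K/(50L)}\rfloor$. If $p=0$, the claim follows from $\kappa\ge1$. Assume that $p\ge1$.

Call a run of $4p+1$ consecutive indices *aligned* if $\|\psi_k-e_1^T\|\le e^{-p}$ throughout it. By the standard covering bound for the sphere, a uniform phase lies within distance $\xi\le1$ of a given unit vector with probability at least $(\xi/3)^{2L}$. A given run is therefore aligned with probability at least $e^{-21Lp^2}\ge K^{-1/2}$. Since $K\ge e^{50p^2}$, there are at least $2\sqrt K$ disjoint runs. Some run is aligned with probability at least $1-e^{-2}>1/2$.

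An aligned run produces a nearly null direction of $dy$. To construct it, write

$$U(x)=\cos^{2p}(\pi x)=\sum_{|l|\le p}u_le^{i2\pi lx}.$$

The $u_l$ are nonnegative and sum to $1$, and $u_0\ge1/(2p+1)$. Let $2\pi S(x)$ be the degree-$p$ Taylor polynomial of $\arcsin$, evaluated at $\sin2\pi x$. The Taylor coefficients of $\arcsin$ are nonnegative and sum to $\pi/2$. Hence $|S|\le1/4$ everywhere, and $|S(x)-x|\le2^{-p/2}$ for $|x|\le1/8$. On $1/8\le|x|\le\gamma'/2$ we have $U(x)\le e^{-cp}$, because $\gamma'<2$. Therefore

$$|(x-S(x))U(x)|\le2e^{-cp}\qquad(|x|\le\gamma'/2). \tag{19}$$

Write $SU=\sum_{|l|\le2p}b_le^{i2\pi lx}$ and $s^*=\frac32e_1^T$. For an aligned run centered at $k_0$, let $v$ be the direction that moves $t_{k_0+l}$ at rate $u_l$ and moves $s_{k_0+l}$ at rate $-i2\pi b_ls^*/\gamma'$.

Suppose first that $t_k=\gamma'k$ and $s_k=s^*$ on the run. Then row $j$ of $\sqrt N\,dy\,v$ equals

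$$\frac{i2\pi}{\gamma'}\,e^{i2\pi k_0x}\,(x-S(x))\,U(x)\,s^*,\qquad x=\gamma'x_j.$$

By (19), $\|dy\,v\|\le Ce^{-cp}$. Replacing $s^*$ by the actual amplitudes $\frac32\psi_k$ in the base point adds at most $2\pi e^{-p}$.

By continuity, there is a small open box of admissible frequencies and magnitudes around $t_k=\gamma'k$, $c_k=3/2$ on which every aligned run supplies a direction $v$ with

$$\|dy\,v\|\le Ce^{-cp},\qquad\|v_t\|_\infty\ge1/(2p+1). \tag{20}$$

Let $\mathcal S$ be the set of parameters, with frequencies and magnitudes in this box, at which the estimator is $\kappa$-stable. Take $\theta,\theta'\in\mathcal S$ with $\|y(\theta')-y(\theta)\|<1/\kappa$. On the input $\sqrt Ny(\theta')$, the estimator returns the frequencies of $\theta'$ exactly. Stability at $\theta$ then gives

$$\|t'-t\|_\infty\le\kappa\|y(\theta')-y(\theta)\|. \tag{21}$$

This inequality extends to nearby pairs in the closure $\overline{\mathcal S}$.

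Under the uniform measure on the box and the phases, $\overline{\mathcal S}$ has measure at least $1/2$. It therefore meets the set of parameters with an aligned run in positive Lebesgue measure. Choose $\theta$ in this intersection to be a density point of $\overline{\mathcal S}$. Then points $\theta'\in\overline{\mathcal S}$ approach $\theta$ from any prescribed limiting direction, so (21) implies $\|v_t\|_\infty\le\kappa\|dy\,v\|$ for every $v$. By (20), $\kappa\ge ce^{cp}/(2p+1)$, which proves the theorem. ∎

### E. Proof of Theorem 4

We first construct a certificate for exactly orthogonal phases.

**Lemma 3.** *If $K\ge2$ and $\Delta_{\mathcal T}\ge1/P$, there are polynomials $u_1,\dots,u_K$ in $e^{-i2\pi f}$, of degree at most $3P/2$, such that*

$$u_k(f_l)=\delta_{kl},\qquad\sum_k|u_k(f)|^2\le1\quad\text{for all }f. \tag{22}$$

*Proof.* Start with finitely many real points $t_j$ separated by at least $1$. In $L^2[-\frac34,\frac34]$, put

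$$v(\xi)=\tfrac2{\sqrt3}\cos\tfrac{2\pi\xi}3,\qquad z_t(\xi)=v(\xi)e^{i2\pi t\xi},\qquad\tilde z_t(\xi)=\tfrac1{i\pi}v'(\xi)e^{i2\pi t\xi}.$$

Direct calculation and integration by parts give $\langle z_t,z_{t'}\rangle=\mathcal G(t-t')$ and $\langle z_t,\tilde z_{t'}\rangle=(t-t')\mathcal G(t-t')$, where

$$\mathcal G(t)=\frac{\sin\pi x}{\pi x(1-x^2)},\qquad x=\tfrac32t.$$

Note that $\mathcal G(0)=1$, and that $|\mathcal G(t)|\le8/(15\pi|t|^3)$ for $|t|\ge1$.

Let $G_{jl}=\mathcal G(t_j-t_l)$. Let $W$ be the antisymmetric matrix with $W_{jl}=G_{jl}/(t_j-t_l)$ for $j\ne l$. The absolute row and column sums of $G-I$ and of $W$ are at most $\frac{16}{15\pi}\sum_{n\ge1}n^{-3}<0.41$. Hence $\|W\|\le0.41$ and $\|G^{-1}\|\le1/0.59$.

Define $Sx=\sum_jx_jz_{t_j}$ and $\tilde Sx=\sum_jx_j\tilde z_{t_j}$. Since $|v'|^2/\pi^2\le16/27$, Lemma 1 gives $\|\tilde S\|^2\le40/27<1.22^2$. Thus

$$\|WG^{-1}\tilde S^*\|\le\frac{0.41\times1.22}{0.59}<1. \tag{23}$$

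Let $\ell(t)=G^{-1}S^*z_t$. This vector is real, and $\ell(t_j)=e_j$. The residual $r_t=z_t-S\ell(t)$ satisfies $\|r_t\|^2=1-\ell^TG\ell$.

Define the vector $m(t)$ by $m_j(t)=(t-t_j)\ell_j(t)$. Using $\mathcal G(t-t_j)=\sum_lG_{jl}\ell_l(t)$, we obtain

$$(\tilde S^*r_t)_j=\sum_lG_{jl}\,\ell_l(t)\big[(t-t_j)-(t_l-t_j)\big]=(Gm(t))_j.$$

By (23), $\|Wm(t)\|\le\|r_t\|$.

Now put $q(t)=\ell(t)+Wm(t)$. Since $m(t_j)=0$, we have $q(t_j)=e_j$. Antisymmetry of $W$ gives

$$2\ell^TWm=\sum_{j\ne l}W_{jl}(t_j-t_l)\ell_j\ell_l=\ell^T(G-I)\ell.$$

Therefore, for every real $t$,

$$\|q(t)\|^2=\ell^TG\ell+\|Wm\|^2=1-\|r_t\|^2+\|Wm\|^2\le1.$$

Each entry of $q$ is entire of exponential type at most $3\pi/2$.

To pass to the circle, apply this construction to the points $P(f_k+n)$ with $1\le k\le K$ and $0\le n<M$. Let $\mathcal J_k$ index the copies of $f_k$, and set

$$p_k^{(M)}(f)=\frac1M\sum_{n=0}^{M-1}\sum_{j\in\mathcal J_k}q_j\big(P(f+n)\big)^2.$$

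On the real line these functions are nonnegative, and their sum is at most $1$. They satisfy $p_k^{(M)}(f_k)=1$ and $|p_k^{(M)}(f+1)-p_k^{(M)}(f)|\le1/M$.

They have exponential type at most $3\pi P$, so they are bounded by $e^{3\pi P|\operatorname{Im}f|}$ and form a normal family. A subsequential limit $p_k$ as $M\to\infty$ is $1$-periodic, and is therefore a nonnegative trigonometric polynomial of degree at most $3P/2$. The Fejér–Riesz theorem gives $p_k=|u_k|^2$, and we normalize $u_k(f_k)=1$. Since $\sum_kp_k\le1$, (22) follows. ∎

In case (a), apply Lemma 3 with $P=N/\gamma$. In case (b), the polynomials $u_k(f)=D_P(f_k-f)$ satisfy (22) by Parseval's identity. In both cases the degrees are at most $\lambda N$, where $\lambda<1$ depends only on $\gamma$.

Let $h=\lfloor(1-\lambda)N/2\rfloor\ge2$ and $\mathcal K=|D_h|^2$. Then $\mathcal K(0)=1$ and $\mathcal K'(0)=0$, and Lemma 2 gives $\mathcal K''(0)\le-h^2/2$. Lemma 1 bounds $\sum_k|D_h(f-f_k)|^2$ by $C$ and $\sum_k|D_h'(f-f_k)|^2$ by $Ch^2$. Hence

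$$\sum_k\Big(\mathcal K(f-f_k)+\frac{|\mathcal K'(f-f_k)|}h\Big)\le C. \tag{24}$$

Put $\mu=\max_{k\ne l}|\phi_k\phi_l^H|$ and $\tilde\phi_k=e^{i2\pi(h-1)f_k}\phi_k$. For real $\beta_k$, define

$$Q(f)=e^{-i2\pi(h-1)f}\sum_ku_k(f)\Big[\mathcal K(f-f_k)+\frac{\beta_k}h\mathcal K'(f-f_k)\Big]\tilde\phi_k.$$

This is a polynomial in $e^{-i2\pi f}$ of degree less than $N$, so $Q(f)=a^H(f)V$ for some $V$. Moreover, $Q(f_k)=\phi_k$.

Since $|u_k|$ is maximal at $f_k$, we have $\operatorname{Re}u_k'(f_k)=0$. The condition that $\|Q\|^2$ be stationary at $f_k$ therefore reads

$$\frac{\mathcal K''(0)}h\beta_k+\sum_{l\ne k}\operatorname{Re}\big[u_l'(f_k)\tilde\phi_l\tilde\phi_k^H\big]\Big[\mathcal K(f_k-f_l)+\frac{\beta_l}h\mathcal K'(f_k-f_l)\Big]=0.$$

Bernstein's inequality gives $|u_l'|\le2\pi N$. By (24), the constant terms and off-diagonal absolute row sums of this linear system are at most $C\mu N$. Its diagonal entries have modulus at least $cN$. For small $\mu$ it thus has a solution with $\max_k|\beta_k|\le C\mu$.

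With this choice, let

$$\mathcal E(f)=\|Q(f)\|^2-\sum_k|u_k(f)|^2\mathcal K(f-f_k)^2.$$

Expanding the square and using (24) gives $|\mathcal E|\le C\mu$. Both terms in $\mathcal E$ equal $1$ and are stationary at each $f_k$, so $\mathcal E$ and $\mathcal E'$ vanish on $\mathcal T$. Bernstein's inequality gives $|\mathcal E''|\le C\mu N^2$. Writing $\omega(f)=\min(1,N\operatorname{dist}(f,\mathcal T))$, we obtain $|\mathcal E|\le C\mu\omega^2$. By (22) and Lemma 2,

$$\|Q(f)\|^2\le\max_k\mathcal K(f-f_k)+C\mu\,\omega(f)^2\le1-(c-C\mu)\,\omega(f)^2.$$

For small $\mu$, this shows that $\|Q\|<1$ outside $\mathcal T$.

Any decomposition $Y^o=\sum_ja(\tilde f_j)s_j$ with nonzero $s_j$ now satisfies

$$\sum_kc_k=\operatorname{Re}\operatorname{tr}(V^HY^o)=\sum_j\operatorname{Re}\big(s_jQ(\tilde f_j)^H\big)\le\sum_j\|s_j\|.$$

Equality forces every $\tilde f_j$ to lie in $\mathcal T$. The vectors $a(f_k)$ are linearly independent, so ANM succeeds.

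Finally, uniform phases satisfy $\mathbb P(|\phi_k\phi_l^H|>c)=(1-c^2)^{L-1}$. A union bound over pairs proves the last assertion. ∎

### F. Proof of Theorem 5

We claim that there is an integer $p\ge1$, depending only on $\gamma$, for which no entire function $q$ of exponential type at most $\pi\gamma$ satisfies

$$-1\le q\le1\ \text{on }\mathbb R,\qquad q(0)\le0,\qquad q(l)\ge1-1/p\ \text{ for }l=\pm1,\dots,\pm p. \tag{25}$$

Otherwise, a normal families argument gives a limit $q$ with $|q(z)|\le e^{\pi\gamma|\operatorname{Im}z|}$, $q(0)\le0$, and $q(l)=1$ at every nonzero integer. The function $1-q$ is nonnegative on $\mathbb R$, so all these zeros are at least double. Apply Jensen's formula to $1-q$ on the disc of radius $\varrho$. The zeros contribute at least $4\varrho-O(\log\varrho)$, whereas the boundary average is at most $2\gamma\varrho+O(1)$. This is impossible for $\gamma<2$, which proves the claim.

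If ANM succeeds, norm duality supplies $Q(f)=a^H(f)V$ with $\|Q\|\le1$ and $Q(f_k)=\phi_k$. Suppose that some run of $2p+1$ consecutive frequencies, centered at $f_{k_0}$, has

$$\|\psi_{k_0}+e_1^T\|\le1/p,\qquad\|\psi_{k_0+l}-e_1^T\|\le1/p\quad(1\le|l|\le p).$$

Then the function

$$q(t)=\operatorname{Re}\big[e^{i\pi(N-1)f}Q(f)e_1\big],\qquad f=f_{k_0}+t\Delta,$$

extends to an entire function of type at most $\pi N\Delta\le\pi\gamma$ and satisfies (25). Hence ANM fails whenever such a run exists.

A given run has this pattern with probability at least $(3p)^{-2L(2p+1)}$. If $L\le c\log K$ with $c$ small, this is at least $K^{-1/2}$, and there are at least $K/(4p+2)$ disjoint runs. The probability that none has the pattern is at most $e^{-\sqrt K/(4p+2)}$. ∎

## V. Conclusion

We determined the resolution limit of joint sparse frequency recovery with random phases. It equals $(1+\frac1{2L})/N$ for every number $L$ of measurement vectors, and it is attained in polynomial time with noise amplification of optimal order in the exponent. We also showed that atomic norm minimization works below $2/N$ once $L$ is of order $\log K$, and not before. This answers the question on frequency separation raised in [1]. The exact threshold of the atomic norm method for general frequency sets, and the corresponding limits for compressive data, are left for future work.

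## References

[1] Z. Yang and L. Xie, "Exact joint sparse frequency recovery via optimization methods," *IEEE Trans. Signal Process.*, vol. 64, 2016; arXiv:1405.6585.

[2] E. J. Candès and C. Fernandez-Granda, "Towards a mathematical theory of super-resolution," *Comm. Pure Appl. Math.*, vol. 67, 2014.

[3] C. Fernandez-Granda, "Super-resolution of point sources via convex programming," *Inf. Inference*, vol. 5, 2016.

[4] Y. Li and Y. Chi, "Off-the-grid line spectrum denoising and estimation with multiple measurement vectors," *IEEE Trans. Signal Process.*, vol. 64, 2016.

[5] Z. Yang, J. Tang, Y. C. Eldar, and L. Xie, "On the sample complexity of multichannel frequency estimation via convex optimization," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[6] D. L. Donoho, "Superresolution via sparsity constraints," *SIAM J. Math. Anal.*, vol. 23, 1992.

[7] A. Moitra, "Super-resolution, extremal functions and the condition number of Vandermonde matrices," in *Proc. STOC*, 2015.

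[8] M. Wax and I. Ziskind, "On unique localization of multiple sources by passive sensor arrays," *IEEE Trans. Acoust., Speech, Signal Process.*, vol. 37, 1989.

[9] W. Li, Z. Zhu, W. Gao, and W. Liao, "Stability and super-resolution of MUSIC and ESPRIT for multi-snapshot spectral estimation," *IEEE Trans. Signal Process.*, vol. 70, 2022.

[10] S. U. Pillai and B. H. Kwon, "Forward/backward spatial smoothing techniques for coherent signal identification," *IEEE Trans. Acoust., Speech, Signal Process.*, vol. 37, 1989.

[11] R. O. Schmidt, "Multiple emitter location and signal parameter estimation," *IEEE Trans. Antennas Propag.*, vol. 34, 1986.

[12] Z. Yang, P. Stoica, and J. Tang, "Source resolvability of spatial-smoothing-based subspace methods: A Hadamard product perspective," *IEEE Trans. Signal Process.*, vol. 67, 2019.

[13] Z. Yang, "Nonasymptotic performance analysis of ESPRIT and spatial-smoothing ESPRIT," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

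[14] R. A. Horn, S. Luo, H. Xu, and Z. Yang, "Positivity of a Hadamard product," arXiv:2604.19602, 2026.

[15] W. Huang and P. Liu, "Stability analysis of single- and multi-snapshot ESPRIT," arXiv:2611.13633, 2026.

[16] W. Liao and A. Fannjiang, "MUSIC for single-snapshot spectral estimation: Stability and super-resolution," *Appl. Comput. Harmon. Anal.*, vol. 40, 2016.

[17] A. Barhoumi, V. Komornik, and M. Mehrenberger, "A vectorial Ingham–Beurling theorem," arXiv:0903.3361, 2009.

[18] M. Ferreira Da Costa and W. Dai, "A tight converse to the spectral resolution limit via convex programming," arXiv:1801.04761, 2018.

[19] Y. C. Eldar and H. Rauhut, "Average case analysis of multichannel sparse recovery using convex relaxation," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[20] H. L. Montgomery and R. C. Vaughan, "Hilbert's inequality," *J. London Math. Soc. (2)*, vol. 8, 1974.

[21] A. Haraux, "Séries lacunaires et contrôle semi-interne des vibrations d'une plaque rectangulaire," *J. Math. Pures Appl.*, vol. 68, 1989.

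[22] H. J. Landau and H. O. Pollak, "Prolate spheroidal wave functions, Fourier analysis and uncertainty, III," *Bell Syst. Tech. J.*, vol. 41, 1962.
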